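\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}
\newtheorem{remark}[definition]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PML}{\mathcal{PML}}

\title[Knots and surgeries of distance exactly $n$]{Knots whose exterior and non-trivial surgeries all have Heegaard splittings of distance exactly $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given integers $n\geq 2$ and $g\geq 2$, we construct a knot in the 3-sphere such that its exterior and all of its non-trivial Dehn surgeries have genus-$g$ Heegaard splittings of distance exactly $n$. If $n\geq 3$ and $g\geq 3$, all these splittings can be made strongly keen, and neither inequality can be weakened. The construction works in any closed orientable 3-manifold, starting from any Heegaard splitting of genus $g$ and distance less than $n$, except for the genus-$g$ splitting of $\#^g(S^2\times S^1)$.
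\end{abstract}

\maketitle

\section{Introduction}

Let $M=V\cup_S W$ be a {\it Heegaard splitting} of a closed orientable 3-manifold, that is, a decomposition into two handlebodies with common boundary $S$. Its {\it distance}, introduced by Hempel \cite{He}, is the distance in the curve complex of $S$ between the curves bounding disks in $V$ and those bounding disks in $W$. The same definition applies to splittings into compression bodies (see Section \ref{sec-pre}). Hempel proved that the distance can be arbitrarily large. Ido, Jang and Kobayashi \cite{IJK1} realized every distance $n\geq 2$ in every genus $g\geq 2$, both by manifolds with boundary and by closed manifolds. Qiu, Zou and Guo \cite{QZG} also settled the closed case, including $n=1$; see \cite{Jo,Yo} for other constructions. Later, Ido, Jang and Kobayashi \cite{IJK2} showed that for $g\geq 3$ and $n\geq 2$ there are {\it strongly keen} examples, meaning that only one path realizes the distance.

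In these results the manifold is an outcome of the construction. Less is known when the ambient manifold is given in advance. Minsky, Moriah and Schleimer \cite{MMS} found knots in $S^3$ whose exteriors have genus-$g$ splittings of distance {\it greater than} $n$, and Campisi and Rathbun \cite{CR} extended this to stabilized splittings of arbitrary closed manifolds. Jin \cite{Jin} obtained distance exactly $n$ for the exterior of some {\it link} in $S^3$ when $g\geq 3$. As for Dehn filling, Ma and Qiu \cite{MQ} and Zou \cite{Zou} showed, for splittings of large enough distance, that the slopes which lower the distance lie in a bounded subset of the curve complex of the boundary. Such a subset may be infinite. This leads to the following question.

\medskip
\noindent
{\bf Question}
Is every distance $n\geq 2$ realized in every genus $g\geq 2$ by the exterior of a knot in $S^3$, or in another prescribed manifold? Can the distance survive every non-trivial surgery on the knot?
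\medskip

We answer both parts affirmatively. A knot $K$ in a handlebody $V$ of genus at least two is a {\it core} of $V$ if some disk cuts off from $V$ a solid torus whose core curve is $K$. Then $C(K)={\rm Cl}(V\setminus N(K))$ is a compression body, and $r$-surgery on $K$ turns $V$ into a handlebody $V(K;r)$. Thus $S$ is a Heegaard surface for the exterior of $K$ and for every surgery on $K$. A slope is {\it non-trivial} if it is not the meridional slope of $K$.

\begin{theorem}\label{thm-1}
Let $V\cup_S W$ be a Heegaard splitting of genus $g\geq 2$ and distance $d$ of a closed orientable 3-manifold $M$, and suppose that $M$ is not $\#^g(S^2\times S^1)$. Then for each integer $n\geq\max\{2,d+1\}$ there is a core $K$ of $V$ such that the splitting $C(K)\cup_S W$ and the splittings $V(K;r)\cup_S W$, for all non-trivial slopes $r$, have distance exactly $n$.
\end{theorem}

\begin{theorem}\label{thm-2}
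In Theorem \ref{thm-1}, suppose in addition that $g\geq 3$ and that either
\begin{itemize}
\item[(a)] $V\cup_S W$ is stabilized and $n\geq 3$, or
\item[(b)] some non-separating curve on $S$ bounds disks in both $V$ and $W$.
\end{itemize}
Then $K$ can be chosen so that all the splittings in Theorem \ref{thm-1} are strongly keen, and one and the same path realizes all their distances.
\end{theorem}

As in \cite{IJK1}, where the idea is attributed to Schleimer, we force short paths through a non-separating curve $x$ by making a subsurface projection to the complement of $x$ large. As in \cite{MMS,Jin}, we keep the ambient manifold unchanged by using only homeomorphisms which extend over $V$. The projection of a disk complex is usually controlled by the diameter bound of Li \cite{Li2} and Masur and Schleimer \cite{MS}. In our situation the projections may have infinite diameter, and infinitely many handlebodies have to be handled at once. We use a weaker property instead, namely that the projection is not dense in the space of projective measured laminations. In Section \ref{sec-disk-complex} we establish it for any handlebody in which $x$ bounds no disk, and for the union of the disk complexes of all non-trivial surgeries on a core. In Section \ref{sec-curves} we show that it is enough for computing distances exactly. The theorems, and the two corollaries below, are proved in Section \ref{sec-proofs}.

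\begin{corollary}\label{cor-1}
Let $n\geq 2$ and $g\geq 2$. There is a knot in $S^3$ whose exterior and whose non-trivial surgeries all have genus-$g$ Heegaard splittings of distance exactly $n$, which are strongly keen if $n\geq 3$ and $g\geq 3$. In particular, some integral homology sphere has such a splitting. If $n\geq 3$, there are infinitely many such hyperbolic knots, and infinitely many such hyperbolic homology spheres.
\end{corollary}

We can also prescribe the two compression bodies. For instance, the compression bodies with a single 1-handle used in \cite[Theorem 1.1]{IJK1} can be placed at any distance $n\geq 2$ inside $S^3$.

\begin{corollary}\label{cor-2}
Let $M$ be a closed orientable 3-manifold, let $g\geq 2$ exceed the Heegaard genus of $M$, and let $n\geq 2$. Let $C_1$ and $C_2$ be genus-$g$ compression bodies such that neither is a product and $C_1$ is not a handlebody. Then $M$ contains a disjoint union of handlebodies whose exterior has a Heegaard splitting of distance exactly $n$ into copies of $C_1$ and $C_2$. In particular, for each $c$ with $1\leq c\leq 2g$, the exterior of some $c$-component link in $M$ has a genus-$g$ splitting of distance exactly $n$.
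\end{corollary}

\begin{remark}
{\rm
(1) The manifold $\#^g(S^2\times S^1)$ must be excluded from Theorem \ref{thm-1}. For this manifold the same curves bound disks in $V$ and in $W$, so $C(K)\cup_S W$ always has distance $0$.

(2) The distance of $C(K)\cup_S W$ is always at least $d$, and it equals $d$ if the core $K$ is chosen to miss a disk realizing $d$. Hence Theorem \ref{thm-1} shows that an integer $n\geq 2$ is the distance of $C(K)\cup_S W$ for some core $K$ if and only if $n\geq d$. We do not study the value $n=1$.

(3) By \cite[Proposition 3.1]{IJK2}, if $[l_0,\dots,l_n]$ realizes the distance $n\geq 2$ of a strongly keen splitting of a closed manifold, then $l_0,l_1,l_{n-1},l_n$ are non-separating, while $l_0\cup l_1$ and $l_{n-1}\cup l_n$ are separating. This is impossible for $g=2$. For $n=2$ it gives $[l_0]=\pm[l_2]\neq 0$ in $H_1(S)$, so the manifold has positive first Betti number. Hence the conditions $n\geq 3$ and $g\geq 3$ for strong keenness in Corollary \ref{cor-1} are necessary, already for the statement on homology spheres.
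}
\end{remark}

\section{Preliminaries}\label{sec-pre}

Throughout, $S$ is a closed connected oriented surface of genus $g\geq 2$ with a fixed hyperbolic metric. A {\it curve} is an essential, non-peripheral simple closed curve, considered up to isotopy. A {\it multicurve} is a union of disjoint, distinct curves. We represent curves by geodesics unless we are constructing them by hand. Two curves {\it cross} if their geometric intersection number $i(\cdot,\cdot)$ is positive. For a multicurve $E$, we write $S|E$ for the compact surface obtained by cutting $S$ along $E$. If every component of a multicurve $Q$ crosses $E$, then $Q|E$ denotes the resulting family of arcs in $S|E$. These arcs are essential. The Dehn twist along $y$ is denoted by $t_y$.

\medskip
\noindent
{\bf Heegaard splittings}

A genus-$g$ {\it compression body} $C$ is obtained from $S\times[0,1]$ by attaching 2-handles along $S\times\{0\}$ and filling all resulting boundary spheres with balls. We put $\partial_+C=S\times\{1\}$ and $\partial_-C=\partial C\setminus\partial_+C$. The homeomorphism type of $C$ is determined by $g$ and the genera of the components of $\partial_-C$. A {\it Heegaard splitting} $C_1\cup_S C_2$ is a union of two compression bodies along $S=\partial_+C_1=\partial_+C_2$. A {\it meridian} of $C$ is a curve on $\partial_+C$ which bounds a disk in $C$, and the {\it disk complex} $\cD(C)$ is the set of meridians. A twist along a meridian extends over $C$. A {\it cut system} of a genus-$g$ handlebody is a multicurve of $g$ meridians with connected complement.

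Let $E$ be a multicurve of meridians of a handlebody $U$, and let $m$ be a meridian which crosses $E$. An outermost disk argument gives an arc $\omega$ of $m|E$ with the following property: both ends of $\omega$ lie on one boundary component of $S|E$, and the union of $\omega$ with a subarc of that component bounds a disk in the manifold obtained by cutting $U$ along disks bounded by $E$. We call $\omega$ a {\it wave} of $m$.

Let $K$ be a core of a handlebody $V$ with $\partial V=S$. A solid torus as in the definition of a core meets $S$ in a one-holed torus $T$. The slopes on $\partial N(K)$ correspond to the non-separating curves in $T$, and the curve $r\subset T$ is a meridian of $V(K;r)$. The curve $\mu\subset T$ corresponding to the trivial slope is called a {\it dual meridian} of $K$. We put
$$\cA(K)=\bigcup_{r\neq\mu}\cD(V(K;r)).$$
Each set in this union contains $\cD(C(K))$. We have $\mu\notin\cA(K)$, since $\mu$ has non-zero algebraic intersection number with every $r\neq\mu$.

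\medskip
\noindent
{\bf Curve complexes}

Let $F$ be either $S$ or $S|x$, where $x$ is a non-separating curve. The vertices of the {\it curve complex} $\cC(F)$ are the curves in $F$, and disjoint curves are joined by an edge of length one. We write $d_F$ for the path metric. For non-empty sets $\cA,\cB$ of curves, $d_F(\cA,\cB)$ is the {\it minimum} of $d_F(a,b)$ over $a\in\cA$ and $b\in\cB$. A {\it shortest path} from $\cA$ to $\cB$ is a path of this length from an element of $\cA$ to an element of $\cB$. The {\it distance} of $C_1\cup_S C_2$ is $d_S(\cD(C_1),\cD(C_2))$, and the splitting is {\it strongly keen} if there is exactly one shortest path from $\cD(C_1)$ to $\cD(C_2)$. By \cite[Theorem 2.7]{He}, the boundary of a handlebody $U$ of genus at least two contains curves arbitrarily far from $\cD(U)$.

\medskip
\noindent
{\bf Subsurface projection maps}

Let $x$ be a non-separating curve and put $X=S|x$. For a curve $m\neq x$, the {\it subsurface projection} $\pi_X(m)$ is the following non-empty set of curves in $X$. If $m$ does not cross $x$, it is $\{m\}$. Otherwise it consists of the essential, non-peripheral components of $\partial N(c\cup\partial X)$, where $c$ ranges over the arcs of $m|x$. For a set $\cA$ of curves with $x\notin\cA$, we let $\pi_X(\cA)$ be the union of the sets $\pi_X(m)$ over $m\in\cA$. By \cite[Lemma 2.2]{MM2} (see \cite[Lemma 2.1]{IJK1}), each $\pi_X(m)$ has diameter at most $2$, and
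\begin{equation}\label{eqn-lip}
d_X(\pi_X(m_0),\pi_X(m_k))\leq 2k
\end{equation}
for every path $[m_0,\dots,m_k]$ in $\cC(S)$ which avoids the vertex $x$. The next lemma is the argument of \cite[Section 4]{IJK1}, stated for sets.

\begin{lemma}\label{lem-force}
Let $\cA,\cB$ be non-empty sets of curves not containing $x$. Put $p=d_S(\cA,x)$ and $q=d_S(x,\cB)$, and suppose that $d_X(\pi_X(\cA),\pi_X(\cB))>2(p+q)$. Then $d_S(\cA,\cB)=p+q$, and every shortest path from $\cA$ to $\cB$ consists of a shortest path from $\cA$ to $x$ followed by a shortest path from $x$ to $\cB$.
\end{lemma}

\begin{proof}
There is a path of length $p+q$ from $\cA$ to $\cB$. By (\ref{eqn-lip}), any path from $\cA$ to $\cB$ of length at most $p+q$ passes through $x$. Its parts before and after $x$ have lengths at least $p$ and $q$, respectively.
\end{proof}

\medskip
\noindent
{\bf Measured laminations}

Let $\PML(X)$ be the compact space of projective classes of measured geodesic laminations in the interior of $X=S|x$. We use the following standard facts; see \cite{CB,FLP,Iv,Th}.

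\begin{itemize}
\item[(L1)] Every orbit of the mapping class group of $X$ is dense in $\PML(X)$.
\item[(L2)] A pseudo-Anosov map $\varphi$ of $X$ has two fixed points $\lambda^\pm\in\PML(X)$, which we call {\it pseudo-Anosov laminations}. They are minimal, filling and uniquely ergodic. The maps $\varphi^k$ converge to $\lambda^+$ as $k\to\infty$, uniformly on compact subsets of $\PML(X)\setminus\{\lambda^-\}$.
\item[(L3)] If $y$ is a curve in $X$ and $i(y,\lambda)>0$, then $t_y^j(\lambda)\to y$ as $j\to\infty$.
\item[(L4)] If two curves $y_1,y_2$ fill $X$, then $t_{y_1}t_{y_2}^{-1}$ is pseudo-Anosov on $X$.
\item[(L5)] If $\lambda_k\to\lambda$, either in $\PML(X)$ or in the Hausdorff topology on the compact space of geodesic laminations of $S$, then each compact leaf segment of $\lambda$ is a $C^1$-limit of leaf segments of the $\lambda_k$.
\end{itemize}

The following lemma goes back to Kobayashi \cite{Ko}; see also \cite{He,MM1}.

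\begin{lemma}\label{lem-limit}
Let $\alpha_k,\beta_k$ be curves in $X$ with $d_X(\alpha_k,\beta_k)$ bounded. If $\alpha_k$ converges in $\PML(X)$ to a pseudo-Anosov lamination $\lambda$, then so does $\beta_k$.
\end{lemma}

\begin{proof}
By induction on the bound, we may assume $d_X(\alpha_k,\beta_k)\leq 1$. Then any accumulation point $\nu$ of the $\beta_k$ satisfies $i(\lambda,\nu)=0$. Since $\lambda$ is minimal, filling and uniquely ergodic, $\nu=\lambda$.
\end{proof}

\begin{definition}
{\rm
A non-empty set $\cA$ of curves in $S$ is {\it sparse at $x$} if $x\notin\cA$ and $\pi_X(\cA)$ is not dense in $\PML(X)$.
}
\end{definition}

For example, a set consisting of one curve other than $x$ is sparse at $x$.

\section{Disk complexes}\label{sec-disk-complex}

The main result of this section is the following.

\begin{proposition}\label{prop-sparse}
Let $U$ be a handlebody with $\partial U=S$.
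\begin{enumerate}
\item The set $\cD(U)$ is sparse at every non-separating curve $x\notin\cD(U)$.
\item If $K$ is a core of $U$ with dual meridian $\mu$, then $\cA(K)$ is sparse at $\mu$.
\end{enumerate}
\end{proposition}

For both parts we find a multicurve which obstructs waves, in the spirit of Masur's study of limits of meridians \cite{Ma}. Here the multicurve has to be disjoint from the given curve, and in (2) it has to work for all slopes at once.

Let $E$ and $Q$ be multicurves such that every component of $Q$ crosses $E$. We say that a curve $m$ {\it follows $Q$ relative to $E$} if $m$ crosses $E$ and every arc of $Q|E$ is properly isotopic in $S|E$ to an arc of $m|E$. In this case each arc of $m|E$ can be properly isotoped in $S|E$ to be disjoint from $Q|E$.

\begin{lemma}\label{lem-criterion}
Let $x$ be a non-separating curve, and let $E$ and $Q$ be as above, where $Q$ is a multicurve in $X=S|x$. Let $\cA$ be a non-empty set of curves with $x\notin\cA$. If no element of $\cA$ follows $Q$ relative to $E$, then $\cA$ is sparse at $x$.
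\end{lemma}

\begin{proof}
Give each component of $Q$ weight one. By (L1), pseudo-Anosov laminations accumulate at $Q$ in $\PML(X)$. So by (L5) there is a pseudo-Anosov lamination $\lambda$ such that every arc of $Q|E$ is properly isotopic in $S|E$ to a leaf segment of $\lambda$. We show that $\lambda$ is not in the closure of $\pi_X(\cA)$.

Suppose that $m_k\in\cA$, $\alpha_k\in\pi_X(m_k)$ and $\alpha_k\to\lambda$. Let $c_k$ be the arc of $m_k|x$ which gives rise to $\alpha_k$, or $m_k$ itself if $m_k$ does not cross $x$. The geodesics $c_k$ and $\alpha_k$ have no transverse intersection. Since $c_k$ is essential, it contains a point $p_k$ outside a fixed collar of $\partial X$. After passing to a subsequence, $m_k$ converges in the Hausdorff topology to a geodesic lamination $L$ of $S$, and $p_k$ converges to a point $p\in L\setminus x$. Remove from the leaf of $L$ through $p$ its intersection with $x$, and let $\ell$ be the remaining component containing $p$. Every compact subarc of $\ell$ is a limit of subarcs of the $c_k$. Hence, by (L5), $\ell$ has no transverse intersection with $\lambda$.

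Thus $\ell$ is a leaf of $\lambda$ or lies in a complementary region of $\lambda$ in $X$. Such a region is an ideal polygon or a crown around a component of $\partial X$. In an ideal polygon, both ends of $\ell$ run out spikes. The universal cover of a crown is a convex region bounded by a lift $\tilde x$ of $x$ and a chain of leaves. Each end of a lift of $\ell$ to this region either runs out a spike or converges to a point of $\tilde x$, possibly an ideal point. The two ends cannot both be of the second kind, since $\ell\not\subset x$. So in all cases $\ell$ is equal or asymptotic to a leaf of $\lambda$. As $\lambda$ is minimal and $L$ is closed, $\lambda\subset L$. By (L5) and the choice of $\lambda$, the curve $m_k$ follows $Q$ relative to $E$ for large $k$, contrary to the hypothesis.
\end{proof}

\begin{lemma}\label{lem-busting}
Let $U$ be a handlebody with $\partial U=S$, and let $x\notin\cD(U)$ be a non-separating curve. Then some multicurve $Q$ in $S|x$ crosses every meridian of $U$.
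\end{lemma}

\begin{proof}
We begin with the following claim.

\begin{claim}\label{claim-torus}
There is a one-holed torus $T\subset S$ containing $x$ with $\partial T\notin\cD(U)$.
\end{claim}

\begin{proof}
Suppose not. Take a base point on $x$, and let $\rho:\pi_1(S)\to\pi_1(U)$ be the natural surjection. Since $\rho(x)\neq 1$ by Dehn's lemma and $\pi_1(U)$ is free, the centralizer $Z$ of $\rho(x)$ is cyclic. Let $z$ be a simple loop which meets $x$ transversely and only at the base point. The curve $\partial N(x\cup z)$ represents the commutator of $x$ and $z$ up to conjugacy, and by our assumption it is a meridian. Hence $\rho(z)\in Z$.

Fix one such loop $z_0$. Complete $x,z_0$ to a standard generating set of $\pi_1(S)$ by elements $\gamma_1,\dots,\gamma_{2g-2}$, represented by simple closed curves disjoint from $x\cup z_0$ and joined to the base point by arcs. The band sum of $z_0$ with the $j$th curve, along its arc, is another loop $z$ as above, and it represents $\gamma_j^{\pm1}z_0$. Thus $\rho$ maps all the generators into $Z$. This is impossible, because $\pi_1(U)$ is free of rank $g\geq 2$.
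\end{proof}

Take $T$ as in Claim \ref{claim-torus} and put $Y={\rm Cl}(S\setminus T)$. If a one-holed torus contains a non-separating meridian, then its boundary is a meridian too. Hence $T$ contains no meridian. If $g=2$, the same holds for $Y$, and we take $Q=\partial T$.

Suppose $g\geq 3$. Let $\hat Y$ be the closed surface of genus $g-1\geq 2$ obtained by capping off $Y$. A meridian of $U$ lying in $Y$ is not parallel to $\partial Y$, so it is essential in $\hat Y$. Let $F$ be a maximal, possibly empty, family of disjoint distinct meridians of $U$ lying in $Y$. Choose a handlebody $H$ with $\partial H=\hat Y$ in which all components of $F$ bound disks.

Every meridian $m$ of $U$ lying in $Y$ is null-homotopic in $H$, as we see by induction on $i(m,F)$. If $i(m,F)=0$, then $m$ belongs to $F$ by maximality. Otherwise, surger a disk bounded by $m$ along an outermost subdisk of the disks bounded by $F$ in $U$. This expresses $m$ as a band sum of two simple loops in $Y$ which bound disks in $U$ and meet $F$ in fewer points. Each of them is trivial in $Y$ or is a meridian, and the induction hypothesis applies.

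By \cite{He} there is a curve $q$ in $\hat Y$ which crosses every meridian of $H$. Isotope $q$ into $Y$. Then $q$ crosses every meridian of $U$ lying in $Y$, and $Q=\partial T\cup q$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-sparse}]
(1) Take $Q$ as in Lemma \ref{lem-busting}, and choose a cut system $E$ of $U$ which minimizes $i(E,Q)$. No component of $Q$ is a meridian, so every component of $Q$ crosses $E$. By Lemma \ref{lem-criterion}, it suffices to show that no meridian follows $Q$ relative to $E$.

Suppose that one does. After a proper isotopy, its wave is an essential arc $\omega$ in the planar surface $S|E$ which is disjoint from $Q$. The ends of $\omega$ lie on one of the two copies $e^+,e^-$ of a component $e$ of $E$, say on $e^+$, and they divide $e^+$ into arcs $\beta'$ and $\beta''$. The loops $e'=\omega\cup\beta'$ and $e''=\omega\cup\beta''$ bound disks in $U$. Each of them cuts off a non-empty set of boundary components of $S|E$ other than $e^+$, so both are essential in $S$. One of them, say $e'$, separates $e^-$ from $e^+$. Then $(E\setminus e)\cup e'$ is a cut system. Since $e''$ is a meridian, $Q$ meets $\beta''$, and therefore
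$$i(e',Q)\leq|\beta'\cap Q|<|e\cap Q|=i(e,Q).$$
This contradicts the choice of $E$.

(2) Write $U$ as the boundary connected sum of a solid torus with core $K$ and a handlebody $H$ of genus $g-1$, where the solid torus meets $S$ in a one-holed torus $T\supset\mu$. Let $E=e_1\cup\dots\cup e_{g-1}$ be a cut system of $H$ lying in $S\setminus T$. Then $\Sigma=S|E$ is a torus with $2g-2$ boundary components $e_j^\pm$. Let $\hat\Sigma$ be the torus obtained by capping them off with disks. For every slope $r$, cutting $V(K;r)$, the result of $r$-surgery on $K\subset U$, along disks bounded by $E$ gives a solid torus with boundary $\hat\Sigma$ and meridian $r$.

Choose $2g-2$ disjoint loops in $\hat\Sigma$, parallel to $\mu$ and disjoint from it, so that each loop meets the union of the capping disks in one arc and each disk is met by one loop. They meet $\Sigma$ in essential arcs $\tau_j^\pm$, where $\tau_j^\pm$ has both ends on $e_j^\pm$. After sliding the ends along the boundary, $\tau_j^+$ and $\tau_j^-$ fit together to form a simple loop $q_j$ in $S$. The union $Q=q_1\cup\dots\cup q_{g-1}$ is disjoint from $\mu$ and forms no bigon with $E$. Hence $i(q_j,e_j)=2$ and $i(q_j,e_l)=0$ for $l\neq j$. So $Q$ is a multicurve in $S|\mu$, and $Q|E$ consists of the arcs $\tau_j^\pm$. Note that $Q$ does not depend on $r$.

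The arcs $\tau_j^\pm$ cut $\Sigma$ into $2g-2$ annuli. Each boundary circle of such an annulus is the union of one arc $\tau_j^\pm$ and one subarc of $e_j^\pm$. Since $2g-2\geq 2$, the two boundary circles of an annulus involve different components of $\partial\Sigma$.

Suppose that $r\neq\mu$ and that $m\in\cD(V(K;r))$ follows $Q$ relative to $E$. Then a wave $\omega$ of $m$ can be properly isotoped into one of the annuli. Its ends lie on a single component of $\partial\Sigma$, and hence on a single boundary circle of the annulus. So $\omega$ is parallel either to a subarc of $\partial\Sigma$ or to one of the arcs $\tau_j^\pm$. The first case is excluded because $\omega$ is essential. In the second case, the loop obtained by closing up $\omega$ is homotopic to $\mu$ in $\hat\Sigma$. But this loop bounds a disk in the solid torus with meridian $r\neq\mu$, a contradiction. Lemma \ref{lem-criterion} now shows that $\cA(K)$ is sparse at $\mu$.
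\end{proof}

The last lemma of this section is needed only for strong keenness. It is essentially due to Ido, Jang and Kobayashi \cite[Section 4]{IJK2}; we include a proof for completeness.

\begin{lemma}\label{lem-pair}
Let $U'$ be a handlebody of genus $g-1\geq 2$, and let $u$ be a separating curve on $\partial U'$ with $d_{\partial U'}(u,\cD(U'))\geq 2$. Let $U$ be obtained by attaching a 1-handle to $U'$ along disks $D^+,D^-$ lying on different sides of $u$, and let $b\subset S=\partial U$ be the boundary of the co-core. Then $u$ is non-separating in $S$, and the following hold.
\begin{enumerate}
\item The curve $u$ crosses every meridian of $U$ other than $b$. In particular, $u\notin\cD(U)$.
\item The set $\pi_X(\cD(U))$ has finite diameter in $\cC(X)$, where $X=S|u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The handle joins the two sides of $u$, so $u$ is non-separating in $S$. Let $m\neq b$ be a meridian of $U$.

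Suppose first that $m$ does not cross $b$. Then $m$ lies in $\partial U'$ and bounds a disk in $U'$. If $m$ is essential in $\partial U'$, it meets $u$ by hypothesis. Otherwise it bounds a disk in $\partial U'$ containing both $D^+$ and $D^-$, and it meets $u$ because $u$ is essential and separates these disks. Thus $m$ crosses $u$. The curves of $\pi_X(m)$ do not cross $b$.

Suppose next that $m$ crosses $b$. Let $\omega$ be a wave of $m$, with ends on $\partial D^+$, say. Either $\omega$ closes up to a meridian of $U'$, or $\omega$ and a subarc of $\partial D^+$ bound a disk in $\partial U'$ containing $D^-$. As before, $\omega$ meets $u$ in both cases. Since the ends of $\omega$ are on the same side of $u$, it meets $u$ at least twice. So $\omega$ contains an arc of $m|u$, and this arc is disjoint from $b$.

This proves (1). It also shows that each $\pi_X(m)$ contains a curve within distance $1$ of $b$, which gives (2).
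\end{proof}

\section{Meridians at a prescribed distance}\label{sec-curves}

We first show that two sparse sets can be moved apart by twists along meridians. We then construct the two ingredients of the theorems: a meridian $x$ of $V$ at a prescribed distance from $\cD(W)$, and a core of $V$ adapted to $x$.

Let $x$ be a non-separating curve and $X=S|x$. We say that a curve {\it encircles} $x$ if it bounds a one-holed torus containing $x$. Let $G_x$ be the group generated by the twists along all curves encircling $x$. Its elements are supported in $X$ and fix $x$. If $x$ is a meridian of a handlebody $V$, then so is every curve encircling $x$, and hence {\it every element of $G_x$ extends over $V$}.

\begin{proposition}\label{prop-apart}
Suppose that $\cA$ and $\cB$ are sparse at $x$. Then for each $R>0$ there is an element $h\in G_x$ such that $d_X(\pi_X(h(\cA)),\pi_X(\cB))>R$.
\end{proposition}

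\begin{proof}
A curve in $X$ encircles $x$ exactly when it cuts off a pair of pants containing $\partial X$. So the set of such curves is invariant under the mapping class group of $X$, and it is dense in $\PML(X)$ by (L1). By Lemma \ref{lem-limit}, it has infinite diameter in $\cC(X)$. Hence two of these curves fill $X$, and by (L4) some $\varphi\in G_x$ is pseudo-Anosov on $X$. Let $\lambda^\pm$ be its fixed points.

Let $P_{\cA}$ and $P_{\cB}$ be the closures of $\pi_X(\cA)$ and $\pi_X(\cB)$ in $\PML(X)$. Their complements are non-empty open sets, so each complement contains a curve encircling $x$. By (L3), suitable powers $f_1,f_2\in G_x$ of the twists along these two curves satisfy
$$f_1(\lambda^-)\notin P_{\cA}\qquad\text{and}\qquad f_2(\lambda^+)\notin P_{\cB}.$$
Put $h_k=f_2\varphi^kf_1^{-1}\in G_x$, and note that $\pi_X(h_k(\cA))=h_k(\pi_X(\cA))$. If no $h_k$ has the required property, then there are $\alpha_k\in\pi_X(\cA)$ and $\beta_k\in\pi_X(\cB)$ with $d_X(h_k(\alpha_k),\beta_k)\leq R$ for all $k$. The compact set $f_1^{-1}(P_{\cA})$ does not contain $\lambda^-$, so $h_k(\alpha_k)\to f_2(\lambda^+)$ by (L2). Lemma \ref{lem-limit} gives $\beta_k\to f_2(\lambda^+)$, which contradicts $f_2(\lambda^+)\notin P_{\cB}$.
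\end{proof}

\begin{lemma}\label{lem-step}
Let $x$ be a non-separating meridian of a handlebody $V$ with $\partial V=S$, and let $\cB$ be sparse at $x$. Then there is a meridian $x'$ of $V$, disjoint from $x$, such that $d_S(x',\cB)=d_S(x,\cB)+1\geq 2$ and every shortest path from $x'$ to $\cB$ has $x$ as its second vertex. We can take $x'$ to be separating or non-separating, as we wish.
\end{lemma}

\begin{proof}
Since $g\geq 2$, there is a meridian $y\neq x$ of the desired kind disjoint from $x$. Apply Proposition \ref{prop-apart} to $\{y\}$ and $\cB$ with $R=2(1+d_S(x,\cB))$, and put $x'=h(y)$. This is a meridian of $V$, since $h$ extends over $V$. The remaining assertions follow from Lemma \ref{lem-force}.
\end{proof}

\subsection{A construction of the meridian}

\begin{proposition}\label{prop-meridian}
Let $V\cup_S W$ be as in Theorem \ref{thm-1}, and let $k\geq\max\{1,d\}$.
\begin{enumerate}
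\item There is a non-separating meridian $x$ of $V$ with $d_S(x,\cD(W))=k$.
\item Suppose that $g\geq 3$, and that either the splitting is stabilized and $k\geq 2$, or $V$ and $W$ have a common non-separating meridian. Then $x$ can be chosen so that the shortest path from $x$ to $\cD(W)$ is unique.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $x$ has been found for some $k\geq 1$. Then $\cD(W)$ is sparse at $x$ by Proposition \ref{prop-sparse}(1). Lemma \ref{lem-step} gives a non-separating meridian $x'$ of $V$ at distance $k+1$ from $\cD(W)$, and the shortest path from $x'$ to $\cD(W)$ is unique if that from $x$ is. So in each case we only need to treat the smallest value of $k$.

(1) Suppose $d\geq 1$, and let $[l_0,\dots,l_d]$ be a shortest path from $\cD(V)$ to $\cD(W)$. If $l_0$ is non-separating, put $x=l_0$. Otherwise let $x$ be a non-separating meridian of $V$ on the side of $l_0$ which does not contain $l_1$. In both cases $d_S(x,\cD(W))=d$.

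Suppose $d=0$, and let $c\in\cD(V)\cap\cD(W)$. Take a cut system of $V$ which does not cross $c$. Since $M$ is not $\#^g(S^2\times S^1)$, some component $x$ of it is not a meridian of $W$. Then $d_S(x,\cD(W))=1$.

(2) We consider the two hypotheses in turn.

\vspace{2mm}
{\it Case 1}. $V$ and $W$ have a common non-separating meridian $b$, and $k=1$.
\vspace{2mm}

Cut $V$ and $W$ along disks bounded by $b$. We obtain handlebodies $V'$ and $W'$ of genus $g-1\geq 2$, whose boundaries are identified with the surface $S'$ obtained by capping off $S|b$ with two disks $D^\pm$. Since $M$ is not $\#^g(S^2\times S^1)$, some curve in a cut system of $V'$ is not a meridian of $W'$. By Proposition \ref{prop-sparse}(1) and Lemma \ref{lem-step}, applied on $S'$, there is a separating meridian $x$ of $V'$ with $d_{S'}(x,\cD(W'))\geq 2$. Isotope $x$ in $S'$ so that it misses $D^+\cup D^-$ and separates $D^+$ from $D^-$. Then $x$ is a non-separating meridian of $V$. By Lemma \ref{lem-pair}(1), applied to $W$, the edge $[x,b]$ is the unique shortest path from $x$ to $\cD(W)$.

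\vspace{2mm}
{\it Case 2}. $V\cup_S W$ is a stabilization of $V'\cup_{S'}W'$, and $k=2$.
\vspace{2mm}

The surface $S'$ has genus $g-1\geq 2$, so every curve on it is within distance $1$ of a separating curve. By \cite{He}, there is thus a separating curve $u$ on $S'$ with $d_{S'}(u,\cD(W'))\geq 2$. Take a short arc $\alpha\subset S'$ meeting $u$ transversely once, and push its interior into $V'$ to obtain an arc $\alpha'$. Since stabilization is unique up to isotopy, we may assume that $W=W'\cup N(\alpha')$ and $V={\rm Cl}(V'\setminus N(\alpha'))$. The disk between $\alpha$ and $\alpha'$ gives a meridian $a$ of $V$ meeting $u$ once. Put $X=S|u$. By Lemma \ref{lem-pair}, we have $d_S(u,\cD(W))=1$, the shortest path from $u$ to $\cD(W)$ is unique, and $\pi_X(\cD(W))$ has finite diameter.

We need a pseudo-Anosov map of $X$ which extends over $V$. Such maps are also used in \cite[Section 3]{Jin}. We obtain one from the following claim.

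\begin{claim}\label{claim-fill}
Every curve $z$ in $X$ crosses some meridian of $V$ lying in $X$.
\end{claim}

\begin{proof}
Put $T=N(a\cup u)$. The meridian $\partial T$ lies in $X$, and its disk cuts $V$ into a solid torus and a handlebody $H$ of genus $g-1\geq 2$. Suppose $z\neq\partial T$. If $z$ crosses $\partial T$, we are done. If not, then $z$ is a non-peripheral curve in $S\setminus T$, because $T$ cut along $u$ is a pair of pants. So $z$ is essential in $\partial H$. It crosses some meridian of $H$: it crosses a given pants decomposition by meridians unless it is one of the components, and each component crosses another meridian. After an isotopy into $S\setminus T$, this is a meridian of $V$ crossing $z$.

It remains to treat $z=\partial T$. Let $e\subset S\setminus T$ be a non-separating meridian of $H$, and let $a'$ be a band sum of $a$ and $e$ along an arc missing $u$. Then $a'$ is a meridian of $V$ meeting $u$ once. Put $T'=N(a'\cup u)$. The class $[a']=[a]\pm[e]$ does not lie in $H_1(T)$, so $T'$ is not isotopic to $T$. As $g\geq 3$, this gives $z\neq\partial T'$, and the previous paragraph applies with $T'$ in place of $T$.
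\end{proof}

Consider the subgroup of the mapping class group of $X$ generated by the twists along the meridians of $V$ lying in $X$. It is infinite, and by Claim \ref{claim-fill} it preserves no multicurve in $X$. An infinite irreducible subgroup contains a pseudo-Anosov element \cite[Corollary 7.14]{Iv}. So some product $\varphi$ of these twists is pseudo-Anosov on $X$, and it extends over $V$. Let $e$ be a non-separating meridian of $V$ lying in $X$. By \cite[Proposition 4.6]{MM1}, $d_X(e,\varphi^j(e))\to\infty$. Hence $x=\varphi^j(e)$ satisfies $d_X(x,\pi_X(\cD(W)))>4$ for large $j$. Lemma \ref{lem-force}, applied at the curve $u$, shows that $d_S(x,\cD(W))=2$ and that the shortest path is unique.
\end{proof}

\subsection{A construction of the core}

\begin{proposition}\label{prop-core}
Let $x$ be a non-separating meridian of a handlebody $V$ with $\partial V=S$. Then there are a core $K_0$ of $V$ and a meridian $a$ of $C(K_0)$ such that $\cA(K_0)$ is sparse at $x$ and $a$ is disjoint from $x$. Moreover, we can require either one of the following:
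\begin{enumerate}
\item $x$ is a dual meridian of $K_0$;
\item provided that $g\geq 3$, $a$ is the only element of $\cA(K_0)$ which does not cross $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $a$ be a curve encircling $x$. It bounds a disk which cuts off a solid torus with meridian $x$. Let $K_0$ be the core of this solid torus, and apply Proposition \ref{prop-sparse}(2).

(2) The homeomorphisms of $V$ act transitively on its non-separating meridians. So it suffices to construct one quadruple $(V,x,K_0,a)$ of genus $g$ with the required properties.

Let $V'$ be a handlebody of genus $g-1\geq 2$, and let $K_0$ be a core of $V'$ with dual meridian $\mu$. By Proposition \ref{prop-sparse}(2) and Lemma \ref{lem-step}, applied on $\partial V'$, there is a separating meridian $x$ of $V'$ such that
$$d_{\partial V'}\bigl(x,\cD(V'(K_0;r))\bigr)\geq 2\quad\text{for every } r\neq\mu.$$
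Attach a 1-handle to $V'$ with one foot on each side of $x$. Let $V$ be the result and $a$ the boundary of the co-core. Then $K_0$ is a core of $V$, $x$ is a non-separating meridian of $V$, and $a\in\cD(C(K_0))$. The handlebody $V(K_0;r)$ is obtained from $V'(K_0;r)$ by attaching the same 1-handle. So Lemma \ref{lem-pair} applies to it for every $r\neq\mu$, with $u=x$ and $b=a$. It follows that $x\notin\cA(K_0)$ and that $x$ crosses every element of $\cA(K_0)$ other than $a$.

Put $X=S|x$. The proof of Lemma \ref{lem-pair} shows that $\pi_X(m)$ contains a curve within distance $1$ of $a$ for every $m\in\cA(K_0)$. This bound does not depend on $r$, so $\pi_X(\cA(K_0))$ has finite diameter. By Lemma \ref{lem-limit}, its closure in $\PML(X)$ contains no pseudo-Anosov lamination. Hence $\cA(K_0)$ is sparse at $x$.
\end{proof}

\section{Proofs of Theorems \ref{thm-1}, \ref{thm-2} and Corollaries \ref{cor-1}, \ref{cor-2}}\label{sec-proofs}

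\begin{proof}[Proof of Theorem \ref{thm-1}]
Since $n-1\geq\max\{1,d\}$, Proposition \ref{prop-meridian}(1) gives a non-separating meridian $x$ of $V$ with $d_S(x,\cD(W))=n-1$. Put $X=S|x$. By Proposition \ref{prop-sparse}(1), $\cD(W)$ is sparse at $x$. Take $K_0$ and $a$ as in Proposition \ref{prop-core}, and fix any $R\geq 2n$. By Proposition \ref{prop-apart}, there is $h\in G_x$ with
\begin{equation}\label{eqn-R}
d_X\bigl(\pi_X(h(\cA(K_0))),\pi_X(\cD(W))\bigr)>R.
\end{equation}
Extend $h$ to a homeomorphism of $V$, and put $K=h(K_0)$. Then $K$ is a core of $V$, and hence a knot in the original manifold $M$. The homeomorphism $h$ carries the non-trivial slopes of $K_0$ to those of $K$, so $\cA(K)=h(\cA(K_0))$.

Let $\cD$ be either $\cD(C(K))$ or $\cD(V(K;r))$, where $r$ is a non-trivial slope. Then $h(a)\in\cD\subset\cA(K)$. Since $h$ fixes $x$, the curve $h(a)$ is disjoint from $x$, and $x\notin\cD$. Thus $d_S(\cD,x)=1$. By (\ref{eqn-R}) and Lemma \ref{lem-force},
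$$d_S(\cD,\cD(W))=d_S(\cD,x)+d_S(x,\cD(W))=1+(n-1)=n.$$
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
In the preceding proof, choose $x$ by Proposition \ref{prop-meridian}(2), and choose $K_0$ and $a$ by Proposition \ref{prop-core}(2). Then the shortest path from $x$ to $\cD(W)$ is unique. For each of the sets $\cD$, the edge $[h(a),x]$ is the unique shortest path from $\cD$ to $x$. By Lemma \ref{lem-force}, the concatenation of these two paths is the unique shortest path from $\cD$ to $\cD(W)$. It does not depend on $\cD$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-1}]
The standard genus-$g$ splitting of $S^3$ is stabilized and has distance $0$. So the first assertion follows from Theorems \ref{thm-1} and \ref{thm-2}, and $1$-surgery on the knot gives an integral homology sphere.

Suppose $n\geq 3$. Then the knot exterior contains no essential sphere, disk, annulus or torus \cite{Sc}, and the homology sphere is irreducible, atoroidal and not Seifert fibered \cite{He}. By geometrization, both are hyperbolic. Each of these manifolds has only finitely many genus-$g$ Heegaard splittings up to isotopy, by \cite{Joh,La} in the case with boundary and by \cite{Li1} in the closed case. It therefore suffices to show that our construction gives infinitely many homeomorphism classes of splittings of each of the two kinds.

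For such a splitting $C_1\cup_S C_2$, put
$$w=\sup_x\ d_{S|x}\bigl(\pi_{S|x}(\cD(C_1)),\pi_{S|x}(\cD(C_2))\bigr),$$
where $x$ ranges over the non-separating curves outside $\cD(C_1)\cup\cD(C_2)$. This is a homeomorphism invariant of the splitting. To see that it is finite, fix $c_j\in\cD(C_j)$ for $j=1,2$. The intersection number between a curve of $\pi_{S|x}(c_1)$ and a curve of $\pi_{S|x}(c_2)$ is bounded in terms of $i(c_1,c_2)$, independently of $x$, and distance is bounded in terms of intersection number \cite[Lemma 2.1]{MM1}. On the other hand, our splittings satisfy $w>R$ by (\ref{eqn-R}), and $R$ can be chosen arbitrarily large. Hence $w$ takes infinitely many values.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-2}]
Take a stabilized genus-$g$ splitting $V\cup_S W$ of $M$, with meridians $x_1\in\cD(V)$ and $b\in\cD(W)$ meeting once. Put $T_2=N(x_1\cup b)$. Then $x_1\notin\cD(W)$ and $\partial T_2\in\cD(W)$, so $d_S(x_1,\cD(W))=1$. Starting from $x_1$, the induction in the proof of Proposition \ref{prop-meridian} gives a path $[x_{n-1},\dots,x_1]$ of non-separating meridians of $V$ with $d_S(x_{n-1},\cD(W))=n-1$. Carry out the proof of Theorem \ref{thm-1} with $x=x_{n-1}$, using Proposition \ref{prop-core}(1). We obtain a core $K$ with $d_S(\cD(C(K)),\cD(W))=n$, whose solid torus meets $S$ in a one-holed torus $T_1\supset x_{n-1}$.

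Let $g_1,\dots,g_s$ be the genera of the components of $\partial_-C_1$, where $s\geq 1$, and put $g_0=g-(g_1+\dots+g_s)$. Cut $V$ along separating disks missing the solid torus into handlebodies $U_1,\dots,U_s$ of genera $g_1,\dots,g_s$ and, if $g_0>0$, one more handlebody of genus $g_0$. We do this so that $U_1$ contains the solid torus. At least one disk is used, because $C_1$ is not a product. Remove from $V$ an open regular neighborhood of a spine of each of $U_1,\dots,U_s$, where the spine of $U_1$ contains $K$. The result $C_1'$ is homeomorphic to $C_1$, satisfies $\cD(C_1')\subset\cD(C(K))$, and has a meridian disjoint from $x_{n-1}$.

In the same way, using the solid torus which a disk bounded by $\partial T_2$ cuts off from $W$ on the side of $T_2$, we obtain a copy $C_2'\subset W$ of $C_2$ with a meridian disjoint from $x_1$. If $C_2$ is a handlebody, we simply take $C_2'=W$ and the meridian $\partial T_2$. The distance of $C_1'\cup_S C_2'$ is at least $n$ by the inclusions of disk complexes. It is at most $1+(n-2)+1=n$ because of the path $[x_{n-1},\dots,x_1]$.

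For the last assertion, write $c=c_1+c_2$ with $1\leq c_1\leq g$ and $0\leq c_2\leq g$, and let $\partial_-C_j$ consist of $c_j$ tori.
\end{proof}

\end{document}
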